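# The fibers of the spectral map for principal bundles on elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi showed that the regularized $G$-bundles on an elliptic fibration $X\to S$ with a given cameral cover, if there are any, form a translate of a Prym variety. We study all the bundles with a given cover, for $G$ simple and simply connected. When $S$ is a curve, the spectral map is surjective and flat over the whole locus of generically étale covers, with arbitrary singularities and vertical components (for $E_8$ we exclude additive fibers). When $\dim S\ge2$ and $G$ is $Spin(n)$ with $n\ge7$, $G_2$, $F_4$, $E_6$ or $E_7$, we determine the fiber over a very general, sufficiently ample cover. It is empty unless an explicit 2-torsion class vanishes, and otherwise it is a single orbit of translations and central twists.

## 1. Introduction

Spectral covers are the standard tool for describing the principal bundles on an elliptic fibration $\pi:X\to S$ that occur in heterotic string theory. Donagi [D] proved that a *regularized* $G$-bundle is equivalent to a cameral cover of $S$, an equivariant map from this cover to the moduli of $T$-bundles on the fibers, and a twisted equivariant $T$-bundle on the cover. The regularized bundles with a given cover thus form a translate of a Prym variety, if they exist. Donagi and Gaitsgory [DG] gave this its final form as a statement about gerbes.

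This leaves open which covers come from a bundle, and what the remaining bundles contribute. The second question matters because a bundle that is unstable on even one fiber has no regularization. This note addresses both questions.

Let $G$ be a simple, simply connected complex group of rank $r$, with roots $\Phi$, center $Z(G)$ and dual Coxeter number $h^\vee$. Assume that $\pi$ has a section $\sigma$, and put $L=\pi_*\omega_{X/S}$. For $G\neq E_8$, a *spectral datum* $a$ consists of a line bundle $M$ on $S$ and sections, not all zero,
$$a_i\in H^0(S,N_i),\qquad N_i=M^{g_i}\otimes L^{-d_i},\qquad 0\le i\le r.$$
Here the $g_i$ are Looijenga's weights, $d_0=0$, and $d_1,\dots,d_r$ are the degrees of the basic invariants. The zeros of $a$ are the vertical components of the cover. Section 3 gives a definition that includes $E_8$, and attaches a datum $h(P)$ to every bundle $P$ that is semistable on the generic fiber.

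We call $a$ *generically étale* if its cameral cover is. We call it *tame* if, roughly, it has no vertical component and its spectral covers avoid the singular points of the Weierstrass fibers. The precise definitions are in section 3.

**Theorem 1.** *Let $X\to S$ be a relatively minimal elliptic surface with a section, over a curve of genus $g$. If $G=E_8$, assume that there is no additive fiber. Let $h:\mathcal M\to B$ be the spectral map on the stack of all $G$-bundles with $c_2=c$ that are semistable on the generic fiber. Put*
$$\chi=\deg L,\qquad k=2g-2+\chi,\qquad d=h^\vee c-|\Phi^+|\chi+r(g-1).$$

*(i) Over the locus of generically étale data, $h$ is surjective and flat. Its fibers there are local complete intersections of pure dimension $d$.*

*(ii) If $a$ is generically étale and tame, then $h^{-1}(a)$ is reduced, and it contains a torsor under the Prym as a dense open substack.*

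*(iii) If $k\le0$, then $h$ is also flat at every bundle whose datum is unobstructed. If $k>0$, this fails for $SL(2)$ and all large $c$.*

Over a base of higher dimension the answer is quite different. Define $o(M)\in Z(G)\otimes\operatorname{Pic}S$ by the table below. There $z$ is the central element that acts by $-1$ on the spin representations, or on the 56-dimensional representation of $E_7$.

| $G$ | $o(M)$ |
|---|---|
| $Spin(2m-1)$, $Spin(2m)$, $m\ge4$ | $z\otimes\big(mM+\binom m2L\big)$ |
| $E_7$ | $z\otimes L$ |
| $G_2$, $F_4$, $E_6$ | $0$ |

**Theorem 2.** *Let $X\to S$ be a Weierstrass fibration, with $X$ and $S$ smooth and projective and $\dim S\ge2$. Let $G$ be a group in the table. Suppose that all $N_i$ are very ample and that $a$ is general. If $\dim S=2$, suppose also that $M$ is sufficiently ample and that $a$ is very general.*

*(i) A $G$-bundle with datum $a$ exists if and only if $o(M)=0$.*

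*(ii) In that case $\operatorname{MW}(X/S)\times H^1(S,Z(G))$ acts simply transitively, by translations and central twists, on the isomorphism classes of all such bundles.*

The idea behind Theorem 1 is that the fibers of $h$ are isotropic for the 2-forms induced by meromorphic 2-forms on $X$. This bounds their dimension with no analysis of unstable or singular fibers. It is modelled on the treatment of the global nilpotent cone by Faltings [Fa] and Ginzburg [Gi], and on Mumford's 2-forms on families of zero-cycles [Mu]. Theorem 2 comes from a Noether–Lefschetz theorem for cameral covers, which reduces the classification to a computation in the weight lattice.

The closest earlier work, besides [D] and [DG], is that of Friedman, Morgan and Witten [FMW1, FM1, FM2, FM3]. Their parabolic construction is the source of the bundles in Theorem 2. The new assertions there are that nothing else occurs and that the parity condition is necessary. For $SL(n)$ the fibers can be studied through sheaves on a spectral divisor [FMW2], and parity conditions already appear in [FMW1]. For general $G$ on a surface, Hurtubise and Markman [HM, §7.2.3] treat an open, possibly empty, part of the moduli space.

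Section 2 collects facts about one fiber, and section 3 puts them in families. The two theorems are proved in sections 4 and 5.

## 2. Bundles on a single fiber

In this section and the next, $X\to S$ is as in either theorem. Write $T$, $W$ and $\Lambda$ for a maximal torus, the Weyl group and the character lattice. Since $G$ is simply connected, the coroots are primitive in $\Lambda^\vee$. An open subset is called *big* if its complement has codimension at least 2.

The group scheme $J=\operatorname{Pic}^0(X/S)$ is the smooth locus of the Weierstrass model, and $J(S)=\operatorname{MW}(X/S)$ in the setting of Theorem 2. Put $Y=J\otimes\Lambda^\vee$. A point $y\in Y_s$ is a $T$-bundle on $X_s$. Let $P_y$ be the induced $G$-bundle, and let $H_y\subset G$ be the connected reductive subgroup containing $T$ with roots $\Phi_y=\{\alpha:\alpha(y)=0\}$.

A nontrivial element of $J_s$ has no cohomology. Hence $H^0(\operatorname{ad}P_y)$ and $H^1(\operatorname{ad}P_y)$ are both isomorphic to the Lie algebra of $H_y$, and $H_y$ is the identity component of $\operatorname{Aut}P_y$. By conjugacy of maximal tori, any isomorphism $P_y\cong P_{y'}$ can be adjusted so as to normalize $T$. Therefore $y'\in Wy$, and $\pi_0\operatorname{Aut}P_y=W_y/W(\Phi_y)$.

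We use two known results.

* For every $s$, the stack $\operatorname{Bun}_G(X_s)$ is smooth and irreducible [BF].
* If $X_s$ is smooth, the coarse moduli space of semistable bundles is $Y_s/W$. Finitely many bundles lie over the class of $y$, and all of them degenerate to $P_y$. They satisfy $h^0(\operatorname{ad}P)\ge r$, with equality for exactly one. The unstable bundles have codimension at least 2. See [FM1, FM2].

A bundle on a fiber is *regular* if $h^0(\operatorname{ad}P)=r$. On a smooth fiber, a dimension count shows that the regular semistable bundles form a big open substack. It also shows that the preimage of a big open subset of $Y_s/W$ is big.

## 3. The relative moduli space

Let $\operatorname{Sym}$ be the group of integral symmetric bilinear forms on $\Lambda^\vee$. It is generated by the forms $\lambda^2=\lambda\otimes\lambda$ for $\lambda\in\Lambda$. By the theorem of the cube, the rule $\lambda^2\mapsto\lambda^*\mathcal O(\sigma)\otimes L$ defines an equivariant homomorphism from $\operatorname{Sym}$ to the line bundles on $Y$ trivialized along the zero section. We use the same symbol for a form and its line bundle.

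Let $\Theta$ be the invariant form for which short coroots have square 2, and let $D_\alpha\subset Y$ be the divisor $\alpha=0$. In additive notation,
$$[D_\alpha]=\alpha^2-L,\qquad\sum_{\alpha>0}\alpha^2=h^\vee\Theta.\tag{3.1}$$
Let $\hat Y$ be the complement of the zero section in $\Theta^{-1}$, and put $V=\operatorname{Spec}_S\bigoplus_{m\ge0}(\mathrm{pr}_*\Theta^m)^W$. The following results are due to Looijenga [Lo], Wirthmüller [Wi], and Friedman and Morgan [FM2], [FM3, §§4–5].

**(V1)** Locally on $S$, the cone $V$ is an affine space of relative dimension $r+1$, with weights $g_0=1,g_1,\dots,g_r$. Any $r$ of the weights have greatest common divisor 1. The quotient $\hat Y/W$ is open in $V$, and it contains $V_s\setminus0$ when $X_s$ is smooth.

**(V2)** If $G\ne E_8$, then $V\cong\bigoplus L^{-d_i}$.

**(V3)** Locally on $S$, the parabolic construction gives a $G$-bundle on $V\times_SX$. At a point of $\hat Y/W$ above the class of $y\in Y_s$, this bundle is semistable of class $y$ if $X_s$ is smooth, and it is $P_y$ if $W_y=1$.

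If $X$ has reducible fibers, the bundle in (V3) is pulled back from the Weierstrass model.

Put $\mathcal V=[V/\mathbb G_m]$. Let $\mathcal P\subset\mathcal V$ be the big open substack defined by $\hat Y/W$. The map $p:Y\to\mathcal P$ is a finite flat $W$-cover, simply ramified along the $D_\alpha$. The stack $\mathcal P$ agrees with $Y/W$ on a big open set, which contains the image $\mathcal P^{rs}$ of the locus $W_y=1$.

A *spectral datum* is a section $a:S\to\mathcal V$ that is not identically zero, and $M=a^*\mathcal O(1)$. It is *generically étale* if it meets $\mathcal P^{rs}$, and *tame* if it lands in $\mathcal P$. It is *unobstructed* if $H^1(S,a^*T_{\mathcal V/S})=0$, where $T_{\mathcal V/S}$ is the tangent complex.

Let $\mathfrak B=\operatorname{Bun}_G(X/S)$, a smooth stack over $S$. By section 2, the bundles $P_y$ with $W_y=1$ form an open substack $\mathfrak B^{rs}$. It is dense in every fiber, and it is a gerbe over $\mathcal P^{rs}$ banded by a torus. Together with the classifying map on smooth fibers, this gives a morphism from a big open substack of $\mathfrak B$ to $\mathcal P$. Line bundles and their sections extend uniquely across codimension 2, so the morphism extends uniquely to
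$$q:\mathfrak B\longrightarrow\mathcal V.$$

By the same uniqueness, $q(P_y)=p(y)$ for all $y$, and the family (V3) followed by $q$ is the projection $V\to\mathcal V$. Also $q$ is invariant under twists by $Z(G)$-bundles on $S$ and, for Weierstrass fibrations, under translations. A bundle $P$ on $X$ is a section of $\mathfrak B$, and we set $h(P)=q\circ P$.

For smooth fibers the map $q$ is studied in [Da]. Local descriptions related to the next one are given in [FGL].

**Proposition 3.1.** *Let $y\in Y_s$, and let $H=H_y$, with Lie algebra $\mathfrak h$. There are an étale neighborhood $U\to\mathcal P$ of $p(y)$ and a smooth map $U\to\mathfrak h/\!/H$ such that*
$$\mathfrak B\times_{\mathcal V}U\cong[\mathfrak h/H]\times_{\mathfrak h/\!/H}U.$$

*Proof.* Take an affine étale neighborhood $U_0$ of $p(y)$, and a lift $\hat y\in\hat Y$ of $y$. Since $\hat Y/W$ is smooth, $W_{\hat y}$ is generated by reflections. Since $\alpha^\vee$ is primitive, $s_\alpha$ fixes $y$ only if $\alpha\in\Phi_y$. Hence $W_{\hat y}=W(\Phi_y)$, and the automorphism group of $P_y$ in $\mathfrak B\times_{\mathcal V}U_0$ is $H$.

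By [AHR] and Luna's lemma, there is an affine étale chart $[\operatorname{Spec}R/H]$ of this stack at $P_y$, with a strongly étale map from $\operatorname{Spec}R$ to the tangent space $T_sS\oplus\mathfrak h$. Put $U=\operatorname{Spec}R^H$. Comparing tangent spaces, we see that the family of the $P_{y'}$ identifies $Y$ near $y$, étale locally, with the $T$-fixed locus in $\operatorname{Spec}R$. By Chevalley's restriction theorem, $U$ is then étale locally $Y/W(\Phi_y)$, and so is $U_0$. After shrinking, $U\to U_0$ is étale.

It remains to show that the affine étale map
$$f:[\operatorname{Spec}R/H]\longrightarrow\mathfrak B\times_{\mathcal V}U$$
is an isomorphism. Over $\mathcal P^{rs}$ it is an isomorphism onto the pullback of $\mathfrak B^{rs}$, since both are torus gerbes and $f$ is representable. By Zariski's main theorem, $f$ is an open immersion. Since $f$ is affine, the complement of its image has pure codimension 1.

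Every fiber of the source over $U$ contains a point with stabilizer of dimension $r$. By the uniqueness of regular bundles, the image therefore contains the regular semistable bundles on smooth fibers, at least where $\mathcal P=Y/W$. It also contains $\mathfrak B^{rs}$. So the image is big, and its complement is empty. ∎

This has three consequences.

First, a bundle on a smooth fiber is semistable if and only if $q(P)\neq0$, and then $q(P)$ is its class.

Second, the regular bundles over $\mathcal P$ form a gerbe banded by
$$\mathcal T=(p_*T)^W.$$
This follows from the corresponding theorem for regular centralizers in $\mathfrak h$ [DG], [Ng, §2.4]. The sign condition in that theorem is vacuous because the coroots are primitive. Over $\mathcal P^{rs}$ every bundle is regular. The *Prym* of a tame datum $a$ is the stack of $a^*\mathcal T$-torsors on $S$.

Third, let $\mathcal A$ be the universal adjoint bundle. On the gerbe we have $R^1\pi_*\mathcal A\cong q^*T_{\mathcal V/S}$, and duality gives $\pi_*\mathcal A\cong(R^1\pi_*\mathcal A)^*\otimes L^{-1}$. The gerbe is big in $\mathfrak B$, so we obtain the first of the identities
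$$(\det R\pi_*\mathcal A)^{-1}\cong q^*(\det T_{\mathcal V/S})^2\otimes L^r,\qquad\det T_{\mathcal V/S}\cong\mathcal O(h^\vee)\otimes L^{-|\Phi^+|-r}.\tag{3.2}$$
The second follows from (3.1) and the Hurwitz formula for $p$, since $\operatorname{Pic}\mathcal V=\mathbb Z\oplus\operatorname{Pic}S$ injects into $\operatorname{Pic}Y$.

## 4. Spectral fibers over a curve

Let $X\to S$ be as in Theorem 1. The class $c_2(P)=c$ is normalized by $c_2(\operatorname{ad}P)=2h^\vee c$, so that $-\chi(\operatorname{ad}P)=2h^\vee c-\chi\dim G$. Taking degrees in (3.2) gives $\deg M=c$ and
$$d=-\chi(\operatorname{ad}P)-\chi(a^*T_{\mathcal V/S})=\tfrac12\big(-\chi(\operatorname{ad}P)+rk\big).\tag{4.1}$$
The base $B$ is the stack of spectral data with $\deg M=c$.

**Proposition 4.1.** *Let $a\in B$ be arbitrary, and let $\mathcal Z$ be an irreducible component of $h^{-1}(a)$. Let $e$ be the rank of $\pi_*\operatorname{ad}P$ for general $P\in\mathcal Z$. Then*
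$$\dim\mathcal Z\le d+\tfrac12(e-r)k.$$

*Proof.* Take a smooth affine variety $Z$ with a smooth map to $\mathcal Z_{\rm red}$, and let $\mathcal A$ be the adjoint bundle on $Z\times X$. We freely replace $Z$ by a connected affine variety étale over it. Let $\Sigma\subset S$ be the finite set where $X_s$ is singular or $a(s)=0$. For $s\notin\Sigma$, the bundles $\mathcal A_{z,s}$ are semistable of degree 0, and their Jordan–Hölder factors do not depend on $z$.

*Step 1: a flag.* Choose a finite cover $S'\to S$ over which these factors are given by line bundles $\eta_1,\eta_2,\dots$ on a smooth model $X'$ of $X\times_SS'$. On each fiber define a canonical filtration as follows. Start with the subbundle $\eta_j\otimes\operatorname{Hom}(\eta_j,\mathcal A_{z,s})$, for the least $j$ for which it is nonzero, and repeat with the quotient. Over a dense open subset of $Z\times S'$ this is a filtration by subbundles, with quotients of the form $\eta_j\otimes\pi^*(\text{vector bundle})$.

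Choose a divisor $\Delta$ of general points on $S$ such that $K_S\otimes L(\Delta)$ has no base points, and put $D=\pi^{-1}\Delta$. Each point of $Y_s/W$ carries finitely many bundles. So after changing $Z$ we can choose a *framing*, that is, an isomorphism of our family of $G$-bundles over $Z\times D$ with a family independent of $z$. We may also assume that $h^0(\mathcal A_{z,s})=e$ for $s\in\Delta$.

The canonical filtration is constant in the framing. Hence the vector bundles occurring in its quotients are trivialized above $Z\times\Delta$. Extend these trivializations to a neighborhood. This refines the filtration to a full flag that is constant in the framing.

A degree 0 quotient sheaf of a semistable bundle of degree 0 is locally free and semistable. So, after shrinking $Z$, the flag extends by subbundles across all fibers not lying over $\Sigma$. Resolving the remaining indeterminacy gives a projective birational map $\mathcal X\to Z\times X'$, with $\mathcal X$ smooth, which is an isomorphism away from $\Sigma$. On $\mathcal X$ the bundle $\mathcal A$ has a flag whose quotients have the form
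$$\eta\otimes Q\otimes\mathcal O(E).$$
Here $\eta$ comes from $X'$, the framed line bundle $Q$ comes from $Z\times S'$, and the divisor $E$ lies over $\Sigma$.

*Step 2: isotropy.* Let $\Omega'\subset\Omega^1_{\mathcal X}$ be the sheaf of forms whose $Z$-component vanishes above $D$. A framed bundle has local connections that agree with the framing in the $Z$-directions above $D$. Their differences define an Atiyah class $\operatorname{at}\in H^1(\mathcal End\otimes\Omega')$. The class $\operatorname{tr}(\operatorname{at}^2)\in H^2(\wedge^2\Omega')$ is additive for flags compatible with the framing.

Take $\omega\in H^0(K_X(D))$. Wedge product with $\omega$ sends $\Omega'$ to $\Omega^3_{\mathcal X}$ and $\wedge^2\Omega'$ to $\Omega^4_{\mathcal X}$, with no poles. There are three vanishings.

* $\omega\wedge\operatorname{at}(\eta)=0$, because both factors come from the surface $X'$.
* $\omega\wedge\operatorname{at}(\mathcal O(E))=0$. Indeed, each component of $E$ maps into a curve in $X$, so $\omega$ restricts to zero on it. If the $f_i$ are local equations of $E$, chosen equal to 1 near $D$, then the forms $\omega\wedge d\log f_i$ are regular. Their coboundary represents the class.
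* $\operatorname{at}(Q)^2=0$, because coherent sheaves on $Z\times S'$ have no $H^2$.

It follows that $\omega\wedge\operatorname{tr}(\operatorname{at}(\mathcal A)^2)=0$ in $H^2(\mathcal X,\Omega^4)$. The map $\mathcal X\to Z\times X$ is proper, surjective and generically finite, so the trace map shows that pullback is injective on Hodge cohomology. Hence the class vanishes already on $Z\times X$.

Fix a general $z$, and put $A=\mathcal A_z$. The $Z$-component of the framed Atiyah class is the Kodaira–Spencer map $\kappa:T_zZ\to H^1(A(-D))$, followed by $A\to\mathcal End\,A$. Consider the component of our vanishing class in $H^0(\Omega^2_Z)\otimes H^2(K_X)$. Its vanishing says that the image of $\kappa$ is isotropic for the alternating form
$$\beta(u,v)=\int_X\omega\wedge\langle u,v\rangle$$
on $H^1(A(-D))$, where $\langle\,,\rangle$ is the Killing form.

*Step 3: the count.* Write $\delta=\deg\Delta$ and $h^i=h^i(A(-D))$. By Serre duality, the radical of $\beta$ is the kernel of
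$$\omega:H^1(A(-D))\longrightarrow H^1(A\otimes K_X(D)).$$
Take $\omega$ general. As a section of $K_X(2D)$ it vanishes on $k+2\delta$ distinct fibers, and $h^0(A|_{X_s})=e$ on each of them. The long exact sequence gives
$$\dim\operatorname{rad}\beta=e(k+2\delta)-h^2+h^0.$$

The radical contains the kernel $R$ of $H^1(A(-D))\to H^1(A)$, which has dimension $e\delta-h^0(A)+h^0$. Thus $I=\operatorname{im}\kappa+R$ is isotropic, and $2\dim I\le h^1+\dim\operatorname{rad}\beta$. Finally
$$\dim\mathcal Z=\dim(I/R)-h^0(A)=\dim I-e\delta-h^0\le\tfrac12\big(-\chi(A(-D))+ek\big).$$
Since $\chi(A(-D))=\chi(A)$, the claim follows from (4.1). ∎

*Proof of Theorem 1.* The deformations of $P$ above a given deformation of $a=h(P)$ are governed by the complex
$$C=\operatorname{fiber}\big(R\Gamma(X,\operatorname{ad}P)[1]\to R\Gamma(S,a^*T_{\mathcal V/S})\big).$$
Its Euler characteristic is $d$, by (4.1). It has no cohomology above degree 2, and $H^2(C)$ is the cokernel of $H^1(S,R^1\pi_*\operatorname{ad}P)\to H^1(S,a^*T_{\mathcal V/S})$.

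This cokernel vanishes if $a$ is unobstructed. It also vanishes if $a$ is generically étale, because then $dq$ is surjective at the generic point of $S$. In either case $h$ is quasi-smooth at $P$. That is, near $P$ the stack $\mathcal M$ is cut out by $n$ equations in a stack smooth over $B$ of relative dimension $d+n$, for some $n$.

If $a$ is generically étale, then $e=r$ on all of $h^{-1}(a)$. In general $e\ge r$. So Proposition 4.1 gives $\dim h^{-1}(a)\le d$ if $a$ is generically étale or if $k\le0$. The $n$ equations then form a regular sequence on the fiber. This proves the assertions on flatness, dimension and complete intersections in (i) and (iii).

For surjectivity, let $a$ be generically étale, and put $K=\mathbb C(S)$. Tori over $K$ and over its completions $K_s$ have vanishing $H^1$ and $H^2$. Thus the gerbe $a^*\mathfrak B^{rs}$ has a section over $K$, which gives a bundle over a dense open subset of $S$. At each remaining point $s$, (V3) gives a bundle with datum $a$ over the formal disc. The two bundles are isomorphic over $K_s$, since their isomorphisms form a torsor under a torus. Gluing gives a point of $h^{-1}(a)$.

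For (ii), let $P\in h^{-1}(a)$ be non-regular at $s$. By Proposition 3.1 and gluing, the modifications of $P$ along $X_s$ that have datum $a$ are parametrized by an affine Springer fiber for a regular semisimple element of $\mathfrak h(K_s)$. Regular points are dense in such a fiber ([KL], [Ng, §3.10]). Applying this at each of the finitely many non-regular points, we find that the everywhere regular bundles are dense in $h^{-1}(a)$. They are the sections of a gerbe banded by $a^*\mathcal T$, so they form a torsor under the Prym, which is smooth. A generically smooth local complete intersection is reduced.

Finally let $G=SL(2)$ and $k>0$. Fix a smooth fiber $X_s$. Take a rank 2 bundle $\mathcal E$ on $S$ with determinant $\mathcal O(s)$, and a quotient line bundle $\eta$ of $\pi^*\mathcal E|_{X_s}$ of degree $c\ge2$. The kernel $P$ of $\pi^*\mathcal E\to\eta$ is an $SL(2)$-bundle with $c_2=c$. It determines both choices, since $\pi_*P=\mathcal E(-s)$.

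All these bundles have the datum $(a_0,0)$ with $\operatorname{div}a_0=cs$. They form a family of dimension $3(g-1)+2c=d+k$. For large $c$ all data are unobstructed and the general one is generically étale, so $h$ is not flat along this family. ∎

## 5. Spectral fibers over a base of higher dimension

Let $X\to S$ and $G$ be as in Theorem 2. For these groups the following facts hold.

* Every root is primitive in $\Lambda$.
* The form $\Theta$ is primitive, since it takes the value $-1$ on some pair of short coroots.
* The representation $\mathfrak t\otimes\mathfrak t$ contains no copy of $\mathfrak t$. This is clear when $-1\in W$. For $D_m$ it follows by considering sign changes. For $E_6$ the constituents have dimensions 1, 15 and 20.

Let $N$ be the total space of $\bigoplus N_i$, with its tautological map to $\mathcal V$. Let $U\subset N$ be the preimage of $\mathcal P$, and put $\tilde U=U\times_{\mathcal P}Y$. Then $\tilde U$ is the bundle of isomorphisms $\Theta\cong M$ over $Y$, so
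$$\operatorname{Pic}\tilde U=\operatorname{Pic}Y/(\Theta-M).$$
The cameral cover of a section $a$ of $N$ is the preimage $\tilde S_a\subset\tilde U$ of $a(S)$. For general $a$ it is smooth, and it covers a big open subset of $S$. A prime will denote base change to a connected variety $S'$ étale over $S$.

**Lemma 5.1.** *The units on $\tilde U'$ come from $S'$. Every equivariant homomorphism $\Lambda\to\operatorname{Pic}\tilde U'/\operatorname{Pic}S'$ is $\lambda\mapsto\lambda\otimes x$ for a unique $x\in J(S')$. Moreover*
$$\operatorname{Hom}_W(\Lambda,\operatorname{Pic}\tilde U)=J(S)\times H^1(S,Z(G)).$$

*Proof.* Put $K=\mathbb C(S')$. The fibers of $\tilde U'\to S'$ are smooth and connected, and $\Theta$ has infinite order on the abelian variety $Y_K$. This gives the assertion on units, and it identifies $\operatorname{Pic}\tilde U'/\operatorname{Pic}S'$ with the middle term of
$$0\to\Lambda\otimes J(K)\to\operatorname{Pic}Y_K/\mathbb Z\Theta\to NS(Y_{\bar K})/\mathbb Z\Theta.$$
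The last group is torsion free, and its complexification is a subquotient of $\mathfrak t^*\otimes\mathfrak t^*$. So an equivariant homomorphism lands in $\Lambda\otimes J(K)$. It is then an invariant pairing $b:\Lambda\times\Lambda^\vee\to J(K)$.

Invariance under $s_\alpha$ reads
$$\langle\lambda,\alpha^\vee\rangle\,b(\alpha,\mu)=\langle\alpha,\mu\rangle\,b(\lambda,\alpha^\vee).$$
Choosing $\mu$ with $\langle\alpha,\mu\rangle=1$ gives $b(\lambda,\alpha^\vee)=\langle\lambda,\alpha^\vee\rangle x_\alpha$ for some $x_\alpha$. The short coroots are conjugate and generate $\Lambda^\vee$, so $b=\langle\,,\rangle\,x$ for a single $x$. Also $J(K)=J(S')$, because line bundles extend over the smooth variety $X'$, whose fibers are integral.

For the last assertion, note that $\operatorname{Hom}_W(\Lambda,\operatorname{Pic}S)=\operatorname{Hom}(\Lambda/\mathbb Z\Phi,\operatorname{Pic}S)=H^1(S,Z(G))$. ∎

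We now apply abelianization in two situations: to a bundle $P$ on $X$ with general datum $a$, and to a bundle $P$ on $N'\times_SX$ with the tautological datum.

In both, over a big open subset of the base, the datum is tame, at most one positive root vanishes at each point of the cover, and the datum is transverse to the branch divisor of $p$. The bundle is regular there. Indeed, in the model of Proposition 3.1, the discriminant vanishes to second order at the only non-regular point of $\mathfrak{sl}_2$.

On this open set $P$ is regularized in the sense of [D]. So [D, §4] and [DG] attach to it a $T$-bundle $\ell_P$ on the cameral cover, namely the restriction to $\sigma$ of the $T$-bundle of the tautological Borel reduction. We view $\ell_P$ as a homomorphism from $\Lambda$ to line bundles. For a simple root $\alpha$ put
$$(\partial_\alpha\ell)(\lambda)=\ell(\lambda)-s_\alpha^*\ell(s_\alpha\lambda).$$
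With dominant weights positive on the flag variety, the twisted equivariance of [D, DG] consists of isomorphisms, functorial in $P$,
$$(\partial_\alpha\ell_P)(\lambda)\cong\langle\lambda,\alpha^\vee\rangle[D_\alpha].\tag{5.1}$$

Up to sign, a central twist of $P$ changes $\ell_P$ by the corresponding element of $H^1(S,Z(G))$. A translation by $x$ changes it by $\lambda\mapsto\lambda\otimes x$, because the $T$-bundle of the Borel reduction is the product of $\ell_P$ and the Poincaré bundle.

**Lemma 5.2.** *Suppose that $\ell_P\cong\ell_{P'}$. In the tautological situation, $P$ and $P'$ are isomorphic étale locally on $S'$. In the other situation $P\cong P'$, provided that $\tilde S_a$ is connected and meets each $D_\alpha$.*

*Proof.* Over a big open set, $P$ and $P'$ differ by a $\mathcal T$-torsor. This torsor is the sheaf of invariant sections of an equivariant $T$-bundle on the cover, and by hypothesis that $T$-bundle is trivial. Its equivariant structure is therefore a cocycle $u$ of $W$ with values in $T(S')$ in the first case, and in $T(\mathbb C)$ in the second.

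The torsor is locally trivial at the points below $D_\alpha$, so $u(s_\alpha)=\alpha^\vee(t_\alpha)$ for some unit $t_\alpha$. Choose $t\in T$ with $\alpha(t)=t_\alpha$ for all simple $\alpha$; this is possible étale locally on $S'$. Then $u$ is the coboundary of $t$, so the torsor is trivial. The resulting isomorphism of $G$-bundles extends across codimension 2. ∎

Next we solve (5.1). Define $\varrho:\Lambda\to\operatorname{Sym}$ by
$$\varrho(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle\beta^2.$$
Since $s_\alpha$ permutes the positive roots other than $\alpha$, we have $(\partial_\alpha\varrho)(\lambda)=2\langle\lambda,\alpha^\vee\rangle\alpha^2$. In particular $\varrho$ is equivariant modulo 2.

Let $2\rho^\vee$ be the sum of the positive coroots. Direct summation gives the following values on dominant weights whose orbits generate $\Lambda$.

| $G$ | $\lambda$ | $\varrho(\lambda)$ | $\langle\lambda,2\rho^\vee\rangle$ |
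|---|---|---|---|
| $Spin(2m-1)$, $Spin(2m)$ | spin or half-spin | $(m-2)\Theta+4\lambda^2$ | $\binom m2$ |
| $G_2$ | short root | $2\Theta+4\lambda^2$ | 6 |
| $F_4$ | short root | $4\Theta+6\lambda^2$ | 16 |
| $E_6$ | minuscule | $4\Theta+6\lambda^2$ | 16 |
| $E_7$ | minuscule | $6\Theta+8\lambda^2$ | 27 |

For example, for $Spin(2m)$ the entry is the identity $\sum_{i<j}(x_i+x_j)^2=(m-2)\sum x_i^2+(\sum x_i)^2$.

It follows that $\varrho=2F+\epsilon\Theta$ for some homomorphisms $F:\Lambda\to\operatorname{Sym}$ and $\epsilon:\Lambda\to\mathbb Z$. The homomorphism $\epsilon$ is invariant modulo 2, so it is even on roots. On $\tilde U$, where $\Theta=M$, equation (3.1) gives
$$(\partial_\alpha F)(\lambda)=\langle\lambda,\alpha^\vee\rangle\big([D_\alpha]-\nu(\alpha)\big),\qquad\nu=\tfrac\epsilon2\otimes M-\rho^\vee\otimes L:\ \mathbb Z\Phi\to\operatorname{Pic}S.\tag{5.2}$$
The center $Z(G)$ is the coweight lattice modulo $\Lambda^\vee$. So $\nu$ extends to $\Lambda$ if and only if its image in $Z(G)\otimes\operatorname{Pic}S$ vanishes. By the table, this image is $o(M)$.

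**Proposition 5.3.** *For any line bundle $M$, the following are equivalent.*

1. *$o(M)=0$.*
2. *There is a $G$-bundle on $N\times_SX$ with the tautological datum.*
3. *Equation (5.1) has a solution $\ell:\Lambda\to\operatorname{Pic}\tilde U$.*

*Proof.* We have seen that (2) implies (3).

Assume (3). By (5.2), $\ell-F$ is equivariant modulo $\operatorname{Pic}S$. By Lemma 5.1 we may subtract an element of $J(S)$ and assume that $\ell-F$ takes values in $\operatorname{Pic}S$. Then $\partial_\alpha(\ell-F)(\lambda)=\langle\lambda,\alpha^\vee\rangle(\ell-F)(\alpha)$. Choosing $\lambda$ with $\langle\lambda,\alpha^\vee\rangle=1$, we see that $\ell-F$ extends $\nu$. This gives (1).

To see that (1) implies (2), consider the following stack on the étale site of $S$. An object over $S'$ is a bundle $P$ on $N'\times_SX$ with the tautological datum, such that $\ell_P-F$ is pulled back from $S'$. This stack has three properties.

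* Objects exist locally: take the bundle (V3) and translate it, using Lemma 5.1.
* Any two objects are locally isomorphic, by Lemma 5.2.
* The automorphisms of an object are the equivariant maps $\tilde U'\to T$. These come from $S'$, so they form the group $T^W=Z(G)$.

So the stack is a $Z(G)$-gerbe. Fix isomorphisms realizing (5.2). Then $P\mapsto\ell_P-F$ is a functor to the gerbe of $T$-bundles on $S'$ that lift the $T/Z(G)$-bundle $\nu$. It induces an isomorphism on bands, so it is an equivalence. The second gerbe has a global object when $\nu$ extends to $\Lambda$. ∎

It remains to pass from $\tilde U$ to $\tilde S_a$. The irreducibility argument in the next proof is a form of Brylinski's approach to Lefschetz theory through the Fourier transform [Br].

**Proposition 5.4.** *Under the hypotheses of Theorem 2, $\tilde S_a$ is connected and $\operatorname{Pic}\tilde U\to\operatorname{Pic}\tilde S_a$ is injective. Its cokernel $C$ satisfies $\operatorname{Hom}_W(\Lambda,C)=0$. If $\dim S\ge3$, then $C=0$.*

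*Proof.* Put $n=\dim S$.

*Step 1: topology.* We use the following case of [GM, Part II, §1.2]. Suppose that a smooth connected variety of dimension $m$ maps to a projective space with fibers of dimension at most $b$. Then the inclusion of the preimage of a general hyperplane is $(m-b-1)$-connected.

Let $\varphi_j$ be the tautological section of $N_j$ on its total space. Together with $H^0(S,N_j)$ it embeds this total space in a projective space, and the general hyperplane section is $\varphi_j=a_j$. Impose these equations on $\tilde U$ one at a time. At step $j$ the variety is smooth of dimension $n+r+1-j$, and the fibers have dimension at most $r-j$. So the pair $(\tilde U,\tilde S_a)$ is $n$-connected.

Thus $\tilde S_a$ is connected. With any constant coefficients, restriction is bijective on $H^1$ and injective on $H^2$. It is bijective on $H^2$ if $n\ge3$.

*Step 2: Picard groups.* Both varieties have only constant units. By the Kummer sequence, restriction is bijective on $\operatorname{Pic}[m]$ and injective on $\operatorname{Pic}/m$, for every $m$. Hence its kernel is uniquely divisible and $C$ is torsion free.

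The isomorphism on $H^1$ respects weights, so it induces an isogeny between the Picard varieties of smooth compactifications. Therefore the kernel and $C$ are finitely generated. In particular the kernel is zero.

By the Lefschetz theorem on $(1,1)$-classes, $C\otimes\mathbb Q$ is the cokernel of restriction on the Hodge classes in $H^2_{\rm pure}$, the weight 2 part of $H^2$. This finishes the case $n\ge3$.

*Step 3: monodromy for $n=2$.* Extend $\hat Y$ to a smooth variety projective over $V\setminus0$, equivariantly for $\mathbb G_m\times W$. Twisting by $M$ gives a variety $\bar U\supset\tilde U$, projective over $N\setminus0$. A general $a$ has no zeros, since $r+1>2$. The preimage $\bar S_a\subset\bar U$ of $a(S)$ is then a smooth compactification of $\tilde S_a$.

Over a dense open subset of $\Gamma=H^0(S,N)$, the spaces
$$\mathcal H_a=\operatorname{Hom}_W\big(\Lambda,H^2_{\rm pure}(\tilde S_a,\mathbb Q)\big)$$
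form a polarizable variation of Hodge structure, and hence a semisimple local system. The total space of the surfaces $\bar S_a$ is open in an affine space bundle over $\bar U$. By the theorem of the fixed part [De], the monodromy invariants in $\mathcal H_a$ come from $H^2_{\rm pure}(\tilde U)$.

We claim that $\mathcal H\otimes\mathbb C$ has at most one nontrivial irreducible constituent, counted with multiplicity. The cover $\tilde U$ and the representation $\mathfrak t$ define an irreducible local system on a dense open subset of $N$. Let $\mathcal K$ be its intersection complex on $N$, which is simple.

Apply the decomposition theorem to $\bar U\to N\setminus0$. The $\mathfrak t$-part of the direct image is the sum of $\mathcal K$ and of complexes supported outside $U$. The latter contribute nothing to the cohomology of $\tilde S_a$. So $\mathcal H\otimes\mathbb C$ is generically a quotient of a cohomology sheaf of $\mathrm{pr}_*\mathrm{ev}^*\mathcal K$, where $\mathrm{ev}:\Gamma\times S\to N$ is evaluation and $\mathrm{pr}$ is the projection to $\Gamma$.

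Pass to holonomic $D$-modules. The Fourier transform $\mathfrak F$ preserves simplicity and commutes with $\mathrm{pr}_*$. It turns pullback by a linear map into pushforward by the transpose [Br]. Hence, up to shift,
$$\mathfrak F(\mathrm{pr}_*\mathrm{ev}^*\mathcal K)=\gamma_*\mathfrak F(\mathcal K),$$
where $\gamma:N^*\to\Gamma^*$ is the natural map. Since $N$ is very ample, $\gamma$ is a closed embedding over $\Gamma^*\setminus0$. So all but at most one of the simple constituents of the right side are supported at 0. Those supported at 0 are transforms of constant sheaves. This proves the claim.

*Step 4: holomorphic 2-forms.* The invariant differential of $Y/S$ is a 1-form with values in $\mathfrak t\otimes L^{-1}$. Contract it with the meromorphic lift of the vector field $\partial/\partial\varphi_0$. Since $N_0=M$, this gives a nonzero invariant section $f$ of
$$\mathfrak t\otimes L^{-1}\otimes M^{-1}\otimes\omega_{\tilde U/N}.$$
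On $\bar U$ its poles lie above the singular fibers. They are therefore bounded by the pullback of a divisor $\Delta_0$ on $S$, which does not depend on $M$.

Multiplication by $f$ embeds $H^0(S,K_S\otimes L\otimes M(-\Delta_0))$ in $\mathcal H_a^{2,0}$. On the other hand, the $(2,0)$-part of $H^2_{\rm pure}(\tilde U)$ has dimension $h^{2,0}(\bar Y)$, where $\bar Y$ is a smooth projective model of $Y$. The condition "sufficiently ample" in Theorem 2 is
$$h^0\big(S,K_S\otimes L\otimes M(-\Delta_0)\big)>h^{2,0}(\bar Y).$$
It ensures that $\mathcal H_a^{2,0}$ is not contained in the monodromy invariants.

For very general $a$, the Hodge classes in $\mathcal H_a$ span a local subsystem of type $(1,1)$. Suppose that it contained the nontrivial constituent. Then it would span $\mathcal H_a$ together with the invariants, and $\mathcal H^{2,0}_a$ would be invariant, a contradiction. So all Hodge classes are invariant. They come from classes on $\tilde U$, which are Hodge classes by Step 1. Thus $\operatorname{Hom}_W(\Lambda,C)=0$. ∎

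*Proof of Theorem 2.* If $o(M)=0$, pull back the bundle of Proposition 5.3 by $a$. This works for every section $a$.

Conversely, let $P$ have datum $a$. The classes $[D_\alpha]$ come from $\tilde U$, so by (5.1) the composite of $\ell_P$ with the map to $C$ is equivariant. By Proposition 5.4 it is zero. So $\ell_P$ solves (5.1) in $\operatorname{Pic}\tilde U$, and $o(M)=0$ by Proposition 5.3.

If $P'$ is a second bundle with datum $a$, then
$$\ell_P-\ell_{P'}\in\operatorname{Hom}_W(\Lambda,\operatorname{Pic}\tilde U)=J(S)\times H^1(S,Z(G)).$$
So exactly one element of this group carries $P'$ to a bundle $P''$ with $\ell_{P''}\cong\ell_P$. Each $D_\alpha$ meets $\tilde S_a$, since its class in $\operatorname{Pic}\tilde U$ is nonzero and restriction is injective. By Lemma 5.2, $P''\cong P$. ∎

**Remark 1.** Let $X$ be a smooth Weierstrass Calabi–Yau threefold over $\mathbb P^2$, so that $L=\mathcal O(3)$. For $M$ of large degree, a very general cover carries no bundle with group $E_7$, $Spin(11)$ or $Spin(12)$. Thus no component of the moduli of these bundles dominates the weighted projective space of covers. For $Spin(10)$ the same holds exactly when $\deg M$ is odd. So the surjectivity in Theorem 1 does not extend to threefolds.

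**Remark 2.** Some cases are not settled here. We do not prove density of a Prym torsor for covers that pass through singular points of fibers, although Theorem 1(i) applies to them. Theorem 2 omits types $A$ and $C$, where the lattice facts at the start of section 5 do not all hold and vector bundle methods are available. It also omits $E_8$, for which (V1) is not available at cuspidal fibers.
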